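# Zero products of two localization operators: the Fock-space problem in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two nonzero bounded functions $f,g$ on $\mathbb C$ whose Toeplitz operators on the Fock space satisfy $T_fT_g=0$. The symbols can be chosen with any prescribed Gaussian decay and any finite order of smoothness. This settles the last open case of the zero-product problem for bounded symbols on Fock spaces. Equivalently, two nonzero localization operators on $L^2(\mathbb R)$ with Gaussian window and bounded symbols can have zero composition.

## 1. Introduction

The Fock space $\mathcal F^2(\mathbb C^n)$ consists of the entire functions in $L^2(\pi^{-n}e^{-|z|^2}dA)$. For bounded $f$, the Toeplitz operator $T_f$ is multiplication by $f$ followed by orthogonal projection onto $\mathcal F^2$. It vanishes only if $f=0$ a.e. The Bargmann transform identifies $T_f$ with the localization (anti-Wick) operator on $L^2(\mathbb R^n)$ with normalized Gaussian window and symbol $f(\sqrt\pi(x-i\omega))$.

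Cordero and Gröchenig [CG] describe the composition of two localization operators up to a remainder. The most basic question about the exact composition is the *zero-product problem*: does $T_fT_g=0$ force $f=0$ or $g=0$?

On the Hardy space the answer is yes, by Brown and Halmos [BH]. Aleman and Vukotić [AV] extended this to any number of factors. On the Fock space the question was posed by Bauer and Le [BL, Question A], and the following was known.

- The answer is yes if one symbol is radial, but three nonzero bounded radial symbols can have zero product [BL].
- For $n=1$ the answer is yes if the supports of $\hat f$ and $\hat g$ satisfy a common strict cone condition (Qin [Q2]).
- For $n\ge2$ the answer is no (Qin [Q1]). That example rests on identities between noncommuting $2\times2$ matrices and needs two variables.
- For $n=1$, Qin [Q1] found examples for extended operators acting on polynomials, with symbols allowed to grow like $e^{c|z|^2}$, $\frac12<c<1$.

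The case of two bounded symbols on $\mathbb C$ is stated as open in [Q1]. We settle it.

**Theorem 1.** *Let $a>0$ and $k_0\in\mathbb N$. There are nonzero functions $f,g$ on $\mathbb C$ such that*
$$|f(z)|+|g(z)|\le Ce^{-a|z|^2}\qquad\text{and}\qquad T_fT_g=0\ \text{ on }\mathcal F^2(\mathbb C).$$
*Moreover, $f\in C^{k_0}(\mathbb C)\cap C^\infty(\mathbb C\setminus\{0\})$, and $g$ is a real-analytic Schwartz function.*

Tensoring with a Gaussian in the other variables, and adding factors with symbol $1$, gives the complete answer.

**Corollary 2.** *For every $n\ge1$ and $N\ge2$ there are $N$ nonzero bounded symbols whose Toeplitz operators on $\mathcal F^2(\mathbb C^n)$ have product zero. The same holds for Gaussian localization operators on $L^2(\mathbb R^n)$.*

Since $g$ is real-analytic, $fg\not\equiv0$. So in the expansion $T_fT_g=T_{fg}+E_1$ of [CG], a nonzero leading term can be cancelled exactly by the remainder. Our symbols are complex-valued, and we make no claim about the Bergman space.

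**The idea.** If the symbol is a sum of point masses, the operator kills every function vanishing at those points. If the points are sparse, these functions include the range of a second Toeplitz operator.

To turn the point masses into a function, we divide their Mellin transform by an entire function $P$. This creates poles, which destroy the Gaussian decay. We cancel the poles with further point masses on larger and larger circles, but this takes too many points.

The main device, built in Section 5, is a *displaced point mass*. At high frequencies it behaves like a derivative of a point mass on the unit circle. Yet its holomorphic moments are those of a few measures concentrated on a much larger circle. Using it spreads the excess points out until they are sparse.

The Mellin transform was used for this problem in [BL]. The finite-rank property of the oscillatory integral in Section 5 is in the spirit of twisted period relations [CM]. All proofs below are self-contained.

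## 2. Reduction to two propositions

A *near-Dirac measure at $\xi\in\mathbb C$* is a complex measure $\sigma$ with
$$\sigma(\mathbb C)=1,\qquad \int \exp\big(|\xi|^{20}|z-\xi|^2\big)\,d|\sigma|(z)\le C_0 .$$
Here $C_0\ge1$ is the absolute constant of Lemma 7.

A *$(\kappa,C_1)$-system* consists of:

- radii $1\le r_0<r_1<\cdots$ with $r_{\nu+1}\ge e^{1/2}r_\nu$;
- positive integers $M_\nu$, with $M_\nu\le C_1r_\nu^2$ for all $\nu$ and $M_\nu\le\kappa r_\nu^2$ for $\nu\ge1$;
- a near-Dirac measure $\sigma_\xi$ at each point $\xi$ of $Z=\bigcup_\nu\{z:z^{M_\nu}=r_\nu^{M_\nu}\}$.

Its *null space* $\mathcal N$ is the set of entire functions $F=O(e^{|z|^2/4})$ with $\int F\,d\sigma_\xi=0$ for all $\xi\in Z$.

Let $P(s)=\sum P_is^i$ be entire of order less than $1$. For entire $F=\sum F_sz^s$, put $P(z\partial)F=\sum P(s)F_sz^s$. This equals $\sum_iP_i\,\partial_y^iF(ze^y)|_{y=0}$, and $\sum|P_i|\,i!\,\epsilon^{-i}<\infty$ for every $\epsilon>0$. Cauchy's estimates therefore give
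$$|P(z\partial)F(z)|\le C_\epsilon\sup_{|y|\le\epsilon}|F(ze^y)|.\tag{1}$$
In particular $P(z\partial)\mathcal N\subset\mathcal F^2$.

**Proposition 3.** *Let $a,\kappa>0$ and $k_0\in\mathbb N$. There are a constant $C_1$ and an entire function $P$ of order less than $1$, with $P(0)=1$, such that the following holds. There are $(\kappa,C_1)$-systems with arbitrarily large $r_0$, and for each of them a nonzero $f\in C^{k_0}(\mathbb C)\cap C^\infty(\mathbb C\setminus\{0\})$ with*
$$f=O(e^{-a|z|^2}),\qquad P(z\partial)\mathcal N\subset\ker T_f .$$

**Proposition 4.** *Let $a>0$, $\tau=1/(2a+2)$ and $\kappa=\tau/12$. Let $P$ be entire of order less than $1$ with $P(0)=1$. Consider a $(\kappa,C_1)$-system with $r_0$ large enough in terms of $a$ and $C_1$. Then there is a nonzero real-analytic Schwartz function $g=O(e^{-a|z|^2})$ such that*
$$T_g(e^{\zeta z})\in P(z\partial)\mathcal N\qquad\text{for every }\zeta\in\mathbb C.$$

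The exponentials $e^{\zeta z}$ span a dense subspace of $\mathcal F^2$, so the two propositions imply Theorem 1.

## 3. The second factor: proof of Proposition 4

In Steps 1–3, the constants $C$ depend only on $C_1$.

**Step 1: interpolating functions.** Put $\omega(r)=\prod_\nu\max(1,r/r_\nu)^{M_\nu}$. The sum $\sum_{r_\nu\le r}M_\nu$ is at most $2C_1r^2$, and also at most $M_0+2\kappa r^2$. Hence
$$\omega(r+u)\le\omega(r)e^{C_1(2ru+u^2)}\quad(u\ge0),\qquad \omega(r)=O(e^{2\kappa r^2}).\tag{2}$$
Write $\|F\|=\sup|F(z)|/\omega(|z|)$, and set
$$Q(z)=\prod_\nu\big(1-(z/r_\nu)^{M_\nu}\big),\qquad Q_\xi(z)=\frac{\omega(|\xi|)}{|\xi|^{3}}\,\frac{Q(z)}{Q'(\xi)(z-\xi)}\quad(\xi\in Z).$$
The modulus of the $\nu$-th factor of $Q$, divided by the $\nu$-th factor of $\omega(|z|)$, differs from $1$ by at most $e^{-|\log(|z|/r_\nu)|}$. Also $|1-u^M|\le M|1-u|\max(1,|u|)^M$. Since the radii are lacunary, we get $\|Q\|\le C$ and $\|Q_\xi\|\le C|\xi|^{-3}$. Thus $\sum_\xi\|Q_\xi\|\le C/r_0$.

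**Step 2: the measures are small perturbations.** Define
$$\ell_\xi^\zeta F=\frac{|\xi|^3}{\omega(|\xi|)}\Big(\int F(z)e^{\zeta(z-\xi)}d\sigma_\xi(z)-F(\xi)\Big).$$
Let $\|F\|\le1$, $r=|\xi|$ and $y=|z-\xi|$. By (2) and Cauchy's estimate on discs of radius $1/r$,
$$|F(z)e^{\zeta(z-\xi)}-F(\xi)|\le C\omega(r)(r+|\zeta|)\,y\,e^{C(ry+y^2)+|\zeta|y}.$$
Put $v=r^{10}y$. For large $r_0$, the exponent is at most $v+v^2/2+r^{-20}|\zeta|^2$. Since $\int e^{v^2}d|\sigma_\xi|\le C_0$,
$$\|\ell^\zeta_\xi\|\le Cr^{-6}(1+|\zeta|)e^{r^{-20}|\zeta|^2}.\tag{3}$$

**Step 3: Cramer's rule.** For finite $Y\subset Z$ let
$$X_Y(z,\zeta)=\det\begin{pmatrix}Q(z)&\big(Q_\eta(z)\big)_{\eta\in Y}\\[2pt] \big(\ell_\xi^\zeta Q\big)_{\xi\in Y}&\big(\delta_{\xi\eta}+\ell^\zeta_\xi Q_\eta\big)_{\xi,\eta\in Y}\end{pmatrix}.$$
Integrating the first row against $e^{\zeta z}d\sigma_\xi(z)$ gives a multiple of row $\xi$. Hence
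$$\int X_Y(z,\zeta)e^{\zeta z}d\sigma_\xi(z)=0\qquad(\xi\in Y).$$

A determinant is bounded by the product of the $\ell^1$ norms of its rows. By (3), the logarithm of the norm of row $\xi$ is at most $C|\xi|^{-6}(1+|\zeta|^2)$. Since $\sum_Z|\xi|^{-6}\le Cr_0^{-4}$, for large $r_0$ we obtain
$$|X_Y(z,\zeta)|\le C\omega(|z|)e^{\kappa|\zeta|^2}.$$
At $z=\zeta=0$ the matrix differs from the identity by entries whose moduli sum to at most $C/r_0$. So $|X_Y(0,0)|\ge\frac12$ for large $r_0$.

Let $Y$ increase to $Z$. By Montel's theorem a subsequence converges to an entire function $X$ with the same bounds. By dominated convergence,
$$F_\zeta(z):=X(z,\tau\zeta)e^{\tau\zeta z}$$
belongs to $\mathcal N$ for every $\zeta$.

**Step 4: the symbol.** The function $H(z,\zeta)=P(z\partial)F_\zeta(z)$ is entire, and $H(0,0)\ne0$. By (1) with $\epsilon$ small,
$$|H(z,\zeta)|\le C\exp\big(\tau\operatorname{Re}z\zeta+3\kappa(|z|^2+|\zeta|^2)\big).$$
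Regard $H$ as a function of $u=(z+\zeta,\,i(\zeta-z))\in\mathbb C^2$. The bound becomes
$$|H(u)|\le C\exp\big(\tfrac{3\tau}8|\operatorname{Re}u|^2-\tfrac\tau8|\operatorname{Im}u|^2\big).$$
For $y\in\mathbb R^2=\mathbb C$ put
$$G_0(y)=\frac1{4\pi}\int_{\mathbb R^2}H(p+iv)\,e^{-(p+iv)\cdot y}\,dv .$$
This function is real-analytic and, by Cauchy's theorem, independent of $p\in\mathbb R^2$. Taking $p=4y/(3\tau)$ bounds $G_0$ and each of its derivatives by a polynomial times $e^{-2|y|^2/(3\tau)}$. So $g=e^{|y|^2}G_0$ is a Schwartz function and is $O(e^{-a|y|^2})$.

Since $u\cdot y=\zeta y+z\bar y$, Fourier inversion gives
$$T_g(e^{\zeta\,\cdot})(z)=\frac1\pi\int G_0(y)e^{\zeta y+z\bar y}\,dA(y)=H(z,\zeta).$$
In particular $g\neq0$. ∎

The rest of the paper proves Proposition 3.

## 4. Interpolation

Fix an even integer $q\ge4$; constants in this section may depend on it. Put
$$\alpha=1/q,\qquad\theta_n=i\pi n^q\quad(n\ge1),\qquad\Pi(s)=\prod_{n\ge1}(1-s/\theta_n).$$
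We shall take $P=\Pi^2$. Write $s=i\pi\eta^q$ and $\eta_\nu=e^{2\pi i\nu/q}\eta$. Then
$$\Pi(s)=\prod_{0\le\nu<q/2}\frac{\sin\pi\eta_\nu}{\pi\eta_\nu}.$$
The function $h(s)=\pi\sum_{0\le\nu<q/2}|\operatorname{Im}\eta_\nu|$ does not depend on the choice of the root $\eta$. For some $b_*>0$,
$$h(s)\ge2b_*|s|^\alpha,\qquad h(-\bar s)=h(s),\qquad|h(s)-h(s')|\le C|s-s'|^\alpha.$$
The last inequality holds because the roots can be chosen with $\pi|\eta-\eta'|^q\le|s-s'|$.

The product formula gives $|\Pi|\le e^h$. In the other direction, we have
$$\Big|\frac{\sin\pi y}{\pi y}\Big|\ge\frac{\min(1,\operatorname{dist}(y,\mathbb Z\setminus\{0\}))}{C(1+|y|)}\,e^{\pi|\operatorname{Im}y|}.$$
This yields
$$|\Pi(s)|\ge C^{-1}(1+|s|)^{-C}e^{h(s)}\qquad\text{if }|s-\theta_n|\ge\tfrac18\text{ for all }n.\tag{4}$$
By the minimum and maximum principles, $|\Pi'(\theta_n)|\ge C^{-1}n^{-C}e^{h(\theta_n)}$ and $|\Pi(s)/(s-\theta_n)|\le Ce^{h(s)}$.

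For $0\le b\le b_*$ put $\Omega_b(s)=\exp(h(s)+b|s|^\alpha)\ge1$. Then
$$\Omega_b(-\bar s)=\Omega_b(s),\qquad\Omega_b(s+y)\le e^{C|y|^\alpha}\Omega_b(s).\tag{5}$$

**Lemma 5.** *Let $0\le b<b'\le b_*$ and $|y_n|\le\Omega_b(\theta_n)$ for $n\geq 1$. There is an entire function $p$ with $p(\theta_n)=y_n$ for all $n$ and $|p|+|p'|\le C(b'-b)^{-C}\Omega_{b'}$.*

*Proof.* Let $e_n=\lfloor\alpha b'|\theta_n|^\alpha\rfloor$ and
$$p(s)=\sum_ny_n\frac{\Pi(s)}{\Pi'(\theta_n)(s-\theta_n)}\Big(\frac s{\theta_n}\Big)^{e_n}.$$
The inequality $x\le e^{x-1}$, applied to $x=|s/\theta_n|^\alpha$, gives
$$|s/\theta_n|^{e_n}\le\exp\big(b'|s|^\alpha-b'|\theta_n|^\alpha+q\big).$$
So the $n$-th term is at most $Cn^Ce^{-(b'-b)n}\Omega_{b'}(s)$. Summing bounds $p$. Cauchy's estimate and (5) then bound $p'$. ∎

**Lemma 6.** *Let $k\ge1$ and $\Theta=|\theta_k|$. Let $\mathcal C$ be a set of at most $C'$ integers in $[1,\Theta]$. Prescribe values and first derivatives of modulus at most $1$ at the points $c+\theta_n$, where $c\in\mathcal C$ and $n\le k$. They are attained by a polynomial $u$ with*
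$$|u(t)|\le\big(C(1+|t|/\Theta)\big)^{Ck},\qquad C=C(q,C').$$

*Proof.* The points $t_\nu$ in question are $1$-separated and have modulus at most $2\Theta$. Since $|\theta_n-\theta_{n'}|\ge|n-n'|(n')^{q-1}$,
$$\prod_{n'\le k,\ n'\ne n}|\theta_n-\theta_{n'}|\ge2^{-k}\big((k-1)!\big)^q\ge(\Theta/C)^k .$$
So the Lagrange basis polynomials satisfy $|\ell_\nu(t)|\le(C(1+|t|/\Theta))^{C'k}$ and $|\ell_\nu'(t_\nu)|\le C'k$. For data $y_\nu,y'_\nu$, now use Hermite's formula
$$u(t)=\sum_\nu\big[y_\nu+(y_\nu'-2y_\nu\ell'_\nu(t_\nu))(t-t_\nu)\big]\ell_\nu(t)^2.\qquad∎$$

We shall also use, for $x\ge0$ and $S,v,\beta>0$,
$$(1+x/S)^v\le\big(2+2(qv/\beta)^q/S\big)^v\,e^{\beta x^\alpha}.\tag{6}$$
This follows from $x^v\le(qv/\beta)^{qv}e^{\beta x^\alpha}$.

## 5. A displaced point mass

From now on we consider functions of $(l,w)$, where $l\in\mathbb Z$ and $\operatorname{Re}w>0$, that are holomorphic in $w$. We always write
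$$s=\frac{w+l}2,\qquad t=\frac{w-l}2,\qquad c=\operatorname{Re}w,\qquad\text{so that }\ t=c-\bar s.$$
The function $z^s\bar z^t=|z|^we^{il\arg z}$ is single-valued and has modulus $|z|^c$. We use square brackets when $s,t$ are the variables: $\Phi[s,t]=\Phi(s-t,s+t)$.

Let $L\ge2$ and $m$ be integers, with $m$ large. Put
$$\Lambda=L^m,\qquad\lambda=\Lambda^2,\qquad E(z)=(1-z^{-m})^\lambda e^{-z^m}.$$
Constants in this section are absolute. Define a difference operator in $s$ by
$$(\mathcal Ru)_s=-u_{s+2m}+(2+s/m)u_{s+m}+(\lambda-s/m)u_s .$$
Direct differentiation gives
$$z\partial_z\big(E(z)z^s(z^m-1)\big)=m\,E(z)\,\mathcal R(z^s).\tag{7}$$

**Lemma 7.** *Let $z_0=L$ and $z_1=Le^{i\pi/m}$. There are measures $\sigma_0,\sigma_1$ of total mass $1$ with*
$$\int\exp\Big(\frac{\Lambda|z-z_\nu|^2}{2L^2}\Big)d|\sigma_\nu|(z)\le C_0\tag{8}$$
*and the following property. Every sequence $(u_s)_{s\ge0}$ with $\mathcal Ru=0$ is a linear combination of the moment sequences $\int z^sd\sigma$, where $\sigma$ runs over the rotations of $\sigma_0,\sigma_1$ by multiples of $2\pi/m$.*

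*Proof.* Let $\sigma_\nu$ be the normalization of $E(z)\,dz/z$ on the following path.

- For $\nu=0$, the path is $[1,\infty)$.
- For $\nu=1$, it runs from $1$ to $L$, then along $|z|=L$ to $Le^{2\pi i/m}$, then radially to $e^{2\pi i/m}$.

Put $v=(z/L)^m$, so that $dv/v=m\,dz/z$. For $|v|\ge\frac12$,
$$E=\exp\big(-\Lambda(v+v^{-1})-\tfrac12v^{-2}+O(1/\Lambda)\big).$$
When $z^m\ge1$ we also have $0\le E\le e^{-\Lambda(v+1/v)}$.

On the first path, $\int E\,dv/v\ge C^{-1}e^{-2\Lambda}\Lambda^{-1/2}$. Both $|z/L-1|^2$ and $(\log v)^2$ are at most $v+v^{-1}-2$. So the integral with the weight in (8) inserted is at most $Ce^{-2\Lambda}\Lambda^{-1/2}$. This gives (8) for $\nu=0$.

On the arc, write $v=-e^{i\phi}$ with $|\phi|\le\pi$. Both $|E|$ and $\operatorname{Re}E$ are comparable to $e^{2\Lambda\cos\phi}$, and the weight is at most $e^{\Lambda\phi^2/8}$. So $|\int E\,dv/v|$ and the weighted absolute integral over the arc are both comparable to $e^{2\Lambda}\Lambda^{-1/2}$. On the two segments, $E\le e^{-2\Lambda}$ and the weight is at most $e^{2\Lambda}$, so they contribute at most $2\log\Lambda$. This gives (8) for $\nu=1$.

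The function $E$ vanishes at the ends of the paths. So by (7) the moment sequences solve $\mathcal Ru=0$, and rotation by $2\pi/m$ preserves this equation.

We now have $2m$ solutions, and the solution space has dimension $2m$. By (8), the matrix of the numbers $\int(z/L)^sd\sigma$, $0\le s<2m$, differs entrywise by $O(m\Lambda^{-1/2})$ from the Fourier matrix of size $2m$. For large $m$ it is invertible, so the solutions are independent. ∎

**Lemma 8.** *Let $k$ be an integer with $2m+2\le k\le\lambda$, and put $\gamma=\lambda!/(\lambda+k-1)!$. There is a function $\Phi(l,w)$, holomorphic in $\operatorname{Re}w>0$, that satisfies $\mathcal R\Phi[\,\cdot\,,t]=0$. For $c\ge\frac12$ it can be written as $\Phi^*+\Phi^{**}$, where*
$$|\Phi^*|\le C\gamma(|s|+c)^{k-2}e^{c/\lambda},\qquad|\Phi^{**}|\le(C\lambda^4)^k\big(C(\lambda+|s|+c)\big)^{c/m}.$$
*Moreover, $|\Phi^*|\ge C^{-1}\gamma|t|^{k-2}$ whenever $|s|,|t|\ge\lambda^4$ and $c\le\lambda$.*

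*Proof.* We work on the cylinder $x=\log z\in\mathbb C/2\pi i\mathbb Z$. The function $\Phi$ will be a regularized integral of
$$W_{s,t}=\frac{E(z)}{E(\bar z)}\,\frac{z^s\bar z^t}{(\bar z-1)^k}.$$
The first factor has modulus $1$.

*The outer part.* For $\lambda^{-4}\le\varepsilon\le\lambda^{-2}$, let $\Phi_\varepsilon$ be the area integral of $W_{s,t}$ over the cylinder minus the disc $|x|\le\varepsilon$. On that region $|z-1|\ge\frac\varepsilon4\max(1,|z|)$. So the integral converges for $0<c<k$, and
$$|\Phi_\varepsilon|\le C(4/\varepsilon)^k\qquad(\tfrac12\le c\le2m+1).$$
For $0<c<k-2m$, formula (7) and Stokes' theorem give
$$\mathcal R\Phi_\varepsilon=-\frac i{2m}\oint_{|x|=\varepsilon}(z^m-1)W_{s,t}\,d\bar x.\tag{9}$$
The ends of the cylinder contribute nothing. Neither do the other $m$-th roots of unity, since $W_{s,t}$ is bounded near them.

The right side of (9) is entire in $w$, and is at most $C(4/\varepsilon)^ke^{\varepsilon c}$ for $c>0$. Solving (9) for $\Phi_\varepsilon[s+2m,t]$ continues $\Phi_\varepsilon$ holomorphically to all $c>0$.

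A given point is reached from the strip $\frac12\le c\le2m+1$ in at most $c/m$ steps. The coefficients in these steps are at most $C(\lambda+|s|+c)$. Hence, for $c\ge\frac12$,
$$|\Phi_\varepsilon|\le(C/\varepsilon)^k\big(C(\lambda+|s|+c)\big)^{c/m}.\tag{10}$$

*The inner part.* Near $x=0$ we have $W_{s,t}=I'(x)J(\bar x)$, where
$$I(x)=\int_0^xy^\lambda A_1(y)e^{sy}dy,\qquad J(y)=y^{-\lambda-k}A_2(y)e^{ty},$$
$$A_1(y)=\Big(\frac{1-e^{-my}}{my}\Big)^\lambda e^{1-e^{my}},\qquad A_2(y)=\frac1{A_1(y)}\Big(\frac y{e^y-1}\Big)^k .$$
Both $A_1$ and $A_2$ equal $1$ at $0$ and are $1+O(m/\lambda)$ on $|y|\le\lambda^{-2}$. Define
$$\Gamma_\varepsilon=\frac i2\oint_{|x|=\varepsilon}I(x)J(\bar x)\,d\bar x,\qquad\Phi=\Phi_\varepsilon+\Gamma_\varepsilon .$$
By Stokes' theorem, $\Phi$ does not depend on $\varepsilon$. By (7), $\mathcal RI=(z^m-1)I'/m$. So $\mathcal R\Gamma_\varepsilon$ cancels (9), and $\mathcal R\Phi=0$.

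*The case $|s|<\lambda^4$.* Take $\varepsilon=\lambda^{-4}$. On the circle, $|I(x)|\le C\varepsilon^{\lambda+1}|e^{sx}|$, so $|\Gamma_\varepsilon|\le C\varepsilon^{-k}e^{\varepsilon c}$. By (10) we may take $\Phi^*=0$.

*The case $|s|\ge\lambda^4$.* Take $\varepsilon=\lambda^{-2}$. The point $x_*=-\varepsilon\bar s/|s|$ minimizes $\operatorname{Re}(sx)$ on the disc. Integration along a chord gives $|I(x)-I(x_*)|\le C\varepsilon^{\lambda+1}|e^{sx}|$ on the circle. Thus
$$\Gamma_\varepsilon=\Phi^*+O(\varepsilon^{-k}e^{\varepsilon c}),\qquad\Phi^*:=\pi I(x_*)\operatorname{Res}_0J .$$
Together with (10), this bounds $\Phi^{**}=\Phi-\Phi^*$.

Since $\varepsilon|s|\ge\lambda^2$,
$$|I(x_*)|=|s|^{-\lambda-1}\Big|\int_0^{\varepsilon|s|}v^\lambda e^{-v}A_1(-v/s)\,dv\Big|\asymp\lambda!\,|s|^{-\lambda-1}.$$
Put $M=\lambda+k-1$ and write $A_2=\sum a_iy^i$. Then $a_0=1$, $|a_i|\le\varepsilon^{-i}$, and
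$$\operatorname{Res}_0J=\sum_{i=0}^Ma_i\frac{t^{M-i}}{(M-i)!}.$$
For $|t|\ge\lambda^4$ this equals $(1+O(1/\lambda))\,t^M/M!$. Since $|t|\le|s|+c$, the maximum principle bounds it by $2(|s|+c)^M/M!$ in all cases.

The upper bound for $\Phi^*$ now follows from $(1+c/|s|)^{\lambda+1}\le e^{c/\lambda}$. The lower bound follows from $|t/s|^{\lambda+1}\ge\frac12$, which holds for $c\le\lambda$. ∎

## 6. The first factor: proof of Proposition 3

### 6.1. Parameters

Choose, in this order:

1. $B=2e^{10}(a+4)$;
2. an integer $L\ge e^{70}$ with $L^2\ge4B/\kappa$ and $\log L\in3\mathbb Z+[\frac12,\frac32]$;
3. an even integer $q\ge3\log L$, which fixes $\Pi$ and $P=\Pi^2$;
4. a large constant $K\ge20q$, specified in Lemma 9.

For large integers $j$, put $\rho_j=e^{3j}$. Let $D_j$ be the least number of the form $j\times(\text{odd integer})$ that is at least $B\rho_j^2$. Then $D_j+1\le2B\rho_j^2$. Define
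$$d_j=\lfloor\kappa\rho_j^2\rfloor,\qquad k_j=\lceil KD_j/j\rceil,\qquad\Theta_j=|\theta_{k_j}|,$$
$$b_j=b_*(1-1/j),\qquad\beta_j=\tfrac14(b_j-b_{j-1}),\qquad R_j(c)=e^{-1}\max\big(\rho_{j+1},\sqrt{c/(2B)}\big).$$
Note that $R_j(c)\ge e^2\rho_j$.

When $j$ is fixed we drop the index. In Sections 6.1 and 6.2, constants $C$ may depend on $a,\kappa,L,q$, but not on $K$ or $j$. The symbol $o(\cdot)$ refers to $j\to\infty$ with $K$ fixed, and is uniform in all other variables.

Apply Section 5 with $m=j$ and $k=k_j$, so that $\lambda=L^{2j}$. For large $j$,
$$2j+2\le k\le\lambda,\qquad D+1\le\lambda,\qquad\lambda^5\le e^{4qj},\qquad e^{5qj}\le\Theta\le e^{7qj}.$$
Put $\Psi=\gamma^{-1}\Theta^{2-k}\Phi$. We have $\gamma^{-1}\le(2\lambda)^k$ and $\Theta^2(C\lambda^5/\Theta)^k\le e^{-jk}\le e^{-KD}$. So Lemma 8 gives, for $c\ge\frac12$,
$$|\Psi|\le C\Big(1+\frac{|s|+c}\Theta\Big)^ke^{c/\lambda}+e^{-KD}\big(C(\lambda+|s|+c)\big)^{c/j}.\tag{11}$$
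The two terms bound the contributions of $\Phi^*$ and $\Phi^{**}$.

We have $\beta\asymp j^{-2}$, $k\log j=o(D)$ and $k=o(\Theta)$. So (6) gives, for every fixed $C$,
$$\Big(C\Big(1+\frac{|s|+c}\Theta\Big)\Big)^{Ck}\le e^{o(D+c)+\beta|s|^\alpha}.\tag{12}$$

**Lemma 9.** *For a suitable $K$ and all large $j$:*

(i) *$|\Psi|\ge1/C$ if $\frac12\le c\le D+1$ and $|t|\ge\Theta$;*

(ii) *$(e^{3/2}\rho)^c|\Psi|\le e^{o(D)}R_j(c)^ce^{\beta|s|^\alpha}$ for all $c\ge\frac12$.*

*Proof.* (i) The contribution of $\Phi^*$ has modulus at least $C^{-1}(|t|/\Theta)^{k-2}$. In this range $C(\lambda+|s|+c)\le e^{8qj}|t|/\Theta$. So the second term of (11) is at most
$$e^{-KD+8q(D+1)}(|t|/\Theta)^{(D+1)/j}=o\big((|t|/\Theta)^{k-2}\big).$$

(ii) The first term of (11) is handled by (12) and $R_j(c)\ge e^2\rho$.

For the second term, use $\lambda+|s|+c\le\lambda(1+c)(1+|s|)$, and apply (6) with $S=1$ and $v=c/j$. Since $\lambda^{1/j}=L^2$, this gives
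$$\big(C(\lambda+|s|+c)\big)^{c/j}\le\big(C(1+c)^{(q+1)/j}\big)^ce^{\beta|s|^\alpha}.$$
Put $y=1+c/\rho^2$. Then $1+c\le\rho^2y$ and $\rho^{1/j}=e^3$. So for $j\ge4(q+1)$, the second term contributes at most
$$e^{-KD}\big(C_2\rho\,y^{1/4}\big)^ce^{\beta|s|^\alpha},$$
where $C_2\ge1$ is independent of $K$.

There is $y_0=y_0(C_2,B)\geq1$ such that $C_2\rho y^{1/4}\le R_j(c)$ whenever $y\ge y_0$. If $y\le y_0$, then $c\le y_0D$. It therefore suffices to take $K\ge y_0\log(C_2y_0^{1/4})$. ∎

### 6.2. Cancelling the poles

The zeros of $\Pi(s)$ in the region $c>0$ are the *nodes*
$$(l,w)=(-c_0,\ c_0+2\theta_n),\qquad c_0,n=1,2,\dots$$
We call $c_0$ the *level* of the node. At a node, $s=\theta_n$ and $t=c_0+\theta_n$. The *jet* of a function at a node is the pair formed by its value and its $w$-derivative.

Fix a large $j_0$. Put $N_{j_0}(l,w)=\rho_{j_0}^w$ if $D_{j_0}+1$ divides $l$, and $N_{j_0}(l,w)=0$ otherwise.

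**Lemma 10.** *If $j_0$ is large enough, there are functions $N_j$, $j>j_0$, holomorphic in $\operatorname{Re}w>0$, with the following properties.*

(I) *$|N_j|\le e^{-D_{j-1}/2}R_j(c)^c\,\Omega_{b_j}(s)$ for $c\ge\frac12$.*

(II) *$N_{j_0}+\dots+N_j$ has zero jet at every node of level at most $D_j$.*

(III) *For each integer $t\ge1$ and all integers $s\ge0$,*
$$N_j[s,t]=\rho_j^s\chi_0(s)+\Psi_j[s,t]\big(\rho_j^s\chi_1(s)+(e\rho_j)^s\chi_2(s)\big),$$
*where $\chi_0$ has period $d_j$ and $\chi_1,\chi_2$ have period $D_j$. These sequences depend on $j$ and $t$.*

*Proof.* Property (II) holds for $j=j_0$. So does (I), without the exponential prefactor.

Let $j>j_0$ and suppose that the earlier terms have been constructed. Put
$$b=b_{j-1},\qquad\epsilon=e^{-D_{j-1}},\qquad S=\rho^{-w}\sum_{i<j}N_i.$$
For $\frac12\le c\le D+1$ and $i<j$ we have $R_i(c)\le\rho/e$. Hence $|S|\le2e^{-c}\Omega_b(s)$ in this range.

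The jets of $S$ vanish at levels up to $D_{j-1}$. At the higher levels up to $D$, we apply Cauchy's estimate on discs of radius $\frac14$. It follows that at every node of level at most $D$, the jet of $S$ is bounded by $C\epsilon\,\Omega_b(\theta_n)$.

*The nodes with $n\le k$.* Each residue class modulo $d$ contains at most $C$ integers of $[1,D]$. Also $\Omega_b(\theta_n)\le e^{Ck}$ for $n\le k$. By Lemma 6, we can choose a polynomial $u_\varrho$ for each class $\varrho$ so that, with
$$U(l,w)=u_{l\bmod d}(t),$$
the function $S+U$ has zero jet at all nodes with $c_0\le D$ and $n\le k$. By the bound in Lemma 6 and (12),
$$|U|\le\epsilon\,e^{o(D+c)+\beta|s|^\alpha}.\tag{13}$$

*The nodes with $n>k$.* Fix a level $c_0\le D$. For $n>k$, let $(y_n,y_n')$ be the jet of $-(S+U)/\Psi$ at the corresponding node. For $n\le k$, put $y_n=y'_n=0$.

For $n>k$, Lemma 9(i) applies on the disc of radius $\frac14$ about the node. Together with (13) and the bound on the jets of $S$, it gives
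$$|y_n|+|y'_n|\le\epsilon\,e^{o(D)}\Omega_{b+\beta}(\theta_n).$$
Two applications of Lemma 5 give entire functions $p_{c_0}$ and $\tilde p_{c_0}$ with
$$p_{c_0}(\theta_n)=y_n,\qquad\tilde p_{c_0}(\theta_n)=y_n'-\tfrac12p_{c_0}'(\theta_n),\qquad|p_{c_0}|+|\tilde p_{c_0}|\le\epsilon\,e^{o(D)}\Omega_{b+3\beta}.$$

For $l\equiv-c_0\pmod D$, with $1\le c_0\le D$, define
$$V(l,w)=p_{c_0}(t-c_0)+(e^{w-c_0}-1)\,\tilde p_{c_0}(t-c_0).$$
Since $e^{2\theta_n}=1$, the jet of $V$ at the node $(-c_0,c_0+2\theta_n)$ is $(y_n,y_n')$. Since $t-c_0=-\bar s+c-c_0$, (5) gives
$$|V|\le\epsilon\,e^{c+o(D+c)}\Omega_{b+3\beta}(s).\tag{14}$$

Now put
$$N_j=\rho^w(U+\Psi V).$$
Properties (II) and (III) hold by construction. By (13), (14) and Lemma 9(ii),
$$|N_j|\le\epsilon\,e^{o(D)}R_j(c)^c\,\Omega_{b+4\beta}(s).$$
Here $b+4\beta=b_j$, the ratio $D_j/D_{j-1}$ is bounded, and no estimate depends on $j_0$. So (I) holds once $j_0$ is large. ∎

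### 6.3. The system of measures

We use the following measures:

- point masses at the $(D_{j_0}+1)$-th roots of unity multiplied by $\rho_{j_0}$;
- for $j>j_0$, point masses at the $d_j$-th roots of unity multiplied by $\rho_j$;
- for $j>j_0$, the images of the measures $\sigma_0,\sigma_1$ of Lemma 7 (with $m=j$) under the maps $z\mapsto\rho_j\eta z$ and $z\mapsto e\rho_j\eta z$, where $\eta^{D_j}=1$.

Since $D_j/j$ is odd, the centres of the last measures run exactly once over the $2D_j$-th roots of unity multiplied by $L\rho_j$ and by $eL\rho_j$. For large $j$, such a centre $\xi$ satisfies $L^j\ge2|\xi|^{22}$, because $L\ge e^{70}$. So by (8) these measures are near-Dirac.

By the choice of $L$, the logarithms of all the radii are $\frac12$-separated, and $2D_j\le\kappa(L\rho_j)^2$. We therefore have a $(\kappa,C_1)$-system with $C_1=\max(2B,\kappa)$ and $r_0=\rho_{j_0}$.

Expand the periodic sequences in (III), and in the definition of $N_{j_0}$, in finite Fourier series. Lemmas 7 and 8 then give the following.

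**(M)** *For each $j\ge j_0$ and each integer $t\ge1$, the sequence $(N_j[s,t])_{s\ge0}$ is a finite linear combination of moment sequences $\int z^sd\sigma_\xi$ with $\xi\in Z$.*

### 6.4. The symbol

From here on, constants may also depend on $j_0$. Put
$$a'=a+3,\qquad Y(c)=\Big(\frac c{2ea'}\Big)^{c/2}=\sup_{r>0}r^ce^{-a'r^2}.$$
The choice of $B$ gives $D_{j-1}/2\ge(a'+1)(e^2\rho_j)^2$. So by (I),
$$\sum_{j\ge j_0}|N_j|\le C\,Y(c)\,\Omega_{b_*}(s)\qquad(c\ge\tfrac12),\tag{15}$$
and the series converges locally uniformly.

Let $N=\sum_jN_j$. It is not identically zero: at $(l,w)=(0,1)$ the first term equals $\rho_{j_0}$, while the moduli of the others sum to less than $1$ for large $j_0$.

By (II), $N$ has zero jet at every node. Hence
$$\mu(l,w)=\frac{N(l,w)}{\Pi(s)^2}$$
is holomorphic for $c>\frac12$. Outside the discs $|s-\theta_n|<\frac18$ we estimate $\mu$ by (4) and (15). Inside them we use the maximum principle; a disc that meets $\{c\ge1\}$ lies in $\{c\ge\frac34\}$. Since $h(s)\ge2b_*|s|^\alpha$, this gives
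$$|\mu|\le C\,c\,Y(c)\,e^{-b_*|s|^\alpha/2}\qquad(c\ge1).$$
For $w=c+iv$ we have $|l|+|v|\le4|s|+c$. So for every $n$,
$$|\mu(l,c+iv)|\le C_n\,c^{n+1}Y(c)\,(1+|l|+|v|)^{-n}.$$

Define
$$G(re^{i\phi})=\frac1{4\pi^2}\sum_{l\in\mathbb Z}\int_{\mathbb R}\mu(l,c+iv)\,r^{-c-iv}e^{-il\phi}\,dv .$$
By Cauchy's theorem this is independent of $c\ge1$. The function $G$ is smooth on $\mathbb C\setminus\{0\}$. Each of its derivatives with respect to $\log r$ and $\phi$ is $O(c^CY(c)r^{-c})$.

Taking $c=1$ shows that $G$ and these derivatives are $O(1/r)$. Taking $c=2a'r^2$ shows that they are $O(e^{-(a+2)r^2})$ for $r\ge1$. By Fourier inversion,
$$\int z^s\bar z^t\,G(z)\,\frac{dA(z)}{|z|^2}=\mu[s,t]\qquad(c>1).\tag{16}$$
In particular $G\ne0$. Put
$$f(z)=e^{|z|^2}\,\bar z^{\,k_0+4}\,|z|^{-2}\,G(z),\qquad f(0)=0.$$
Then $f$ is nonzero, lies in $C^{k_0}(\mathbb C)\cap C^\infty(\mathbb C\setminus\{0\})$, and is $O(e^{-a|z|^2})$.

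Finally, let $F=\sum F_sz^s\in\mathcal N$. Let $t\ge0$ be an integer and put $t'=t+k_0+4$. The Taylor series of $P(z\partial)F$ converges in $\mathcal F^2$, so (16) gives
$$\pi\,\big\langle T_fP(z\partial)F,\,z^t\big\rangle=\sum_sF_s\,\Pi(s)^2\mu[s,t']=\sum_j\sum_sF_s\,N_j[s,t'] .$$
The double series converges absolutely, by (15) and the Cauchy estimate $|F_s|\le C(e/(2s))^{s/2}$.

By (M), each inner sum is a finite linear combination of the numbers
$$\sum_sF_s\int z^sd\sigma_\xi=\int F\,d\sigma_\xi=0.$$
Termwise integration is justified by the Gaussian tails of $\sigma_\xi$. Therefore $T_fP(z\partial)F=0$.

The radius $r_0=\rho_{j_0}$ can be taken arbitrarily large. This proves Proposition 3, and with it Theorem 1. ∎
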